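\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{Proposition}{Proposition}

\def\ZZ{\mathbb{Z}}
\def\HH{\mathcal{H}}
\newcommand{\avg}[1]{\left\langle #1\right\rangle}

\begin{document}

\title{An Explicit Barrier for Stationary Harmonic Measure in the Upper Half Plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Procaccia and Zhang that a
point of height $n$, in a connected subset of the upper half plane containing the
horizontal axis, has stationary harmonic measure at most $C\sqrt n$. The original
proof rests on Kesten's discrete Beurling estimate. We prove that estimate as well,
in about a page, by writing down one superharmonic function. Neither the potential
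kernel nor a preliminary estimate for the half line is needed. As applications we
recover the sharpness of the bound, and obtain the growth bounds $O(t^2)$ and
$O(n^{2/3})$ for continuous and discrete time DLA in the half plane.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Diffusion limited aggregation (DLA), due to Witten and Sander \cite{WS}, is a random
cluster that grows at the places where random walks arriving from far away first hit
it. Kesten \cite{K1} proved that a point of a connected subset of $\ZZ^2$ of diameter
$r$ has harmonic measure at most $Cr^{-1/2}$, and deduced in \cite{K2} that a cluster
of $n$ particles has radius $O(n^{2/3})$. The corresponding bound on escape
probabilities is known as the discrete Beurling estimate; see \cite{L,LL}.

Procaccia and Zhang \cite{PZ} studied the model in a half plane with an absorbing
floor, where the growth rates are given by the stationary harmonic measure. Their
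main estimate bounds this measure by the square root of the height. It underlies
their growth bounds and the construction of stationary DLA in \cite{PYZ}. They
derive it from Kesten's theorem, after reversing three of the inequalities in his
proof. Quoting the escape estimate of \cite{LL} shortens this reduction, but leaves
the difficulty inside the quoted result. Our purpose is to give a short proof of
the whole statement, with nothing quoted beyond the Markov property and optional
stopping.

We use the notation of \cite{PZ}. Let $\HH=\{x=(x_1,x_2)\in\ZZ^2: x_2\ge0\}$ and
$L_n=\ZZ\times\{n\}$. Write $|x|$ for the Euclidean norm and $\|x\|=|x_1|+|x_2|$.
Paths and connectedness refer to nearest neighbor edges. Under $P_z$, the process
$S_k$ is a simple random walk on $\ZZ^2$ started at $z$, and
$$
\bar\tau_A=\min\{k\ge0: S_k\in A\}.
$$
For $B\subset\HH$, $N\ge1$, $x\in B$ and a neighbor $y\in\HH\setminus B$ of $x$, set
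\begin{align*}
H_{B,N}(x\to y)&=\sum_{z\in L_N\setminus B}
P_z\big(S_{\bar\tau_{B\cup L_0}}=x,\ S_{\bar\tau_{B\cup L_0}-1}=y\big),\\
H_{B,N}(x)&=\sum_{z\in L_N\setminus B}P_z\big(S_{\bar\tau_{B\cup L_0}}=x\big).
\end{align*}
The stationary harmonic measure is the limit of these quantities as $N\to\infty$.
The main result is Theorem 1 of \cite{PZ}, here with explicit constants.

\begin{theorem}\label{thm:main}
Let $B\subset\HH$ be connected, with $L_0\subset B$. For every $x\in B\setminus L_0$
and every $N\ge3x_2$,
$$
H_{B,N}(x)\le 504\,x_2^{1/2}.
$$
\end{theorem}

The proofs of the discrete Beurling estimate that we know \cite{K1,L,LL} have two
stages. The first estimates escape probabilities from a half line, by fluctuation
theory or by a path decomposition, and from these the equilibrium measure of a
lattice segment. The second moves that measure onto the given set and compares the
two potentials, using the asymptotic expansion of the potential kernel and the
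maximum principle. In the continuum, moving mass along circles in this way is
Nevanlinna's proof \cite[Chapter IV]{N} of Beurling's projection theorem \cite{B}.

We keep that idea of moving mass, but we drop the first stage and the potential
kernel. The mass we move is the arcsine law, written as the law of
$r\sin^2\theta$. The kernel is $\frac12\log(|z|^2-\frac12)$, which is superharmonic
by the inequality of arithmetic and geometric means. The identity
$\sin^2\theta-\sin^2\varphi=\sin(\theta+\varphi)\sin(\theta-\varphi)$ then compares
the potentials, lattice errors included, in one line. The kernel is not ours: we
recall it as a Lyapunov function for proving recurrence in $\ZZ^2$, though we have
not traced its origin (see \cite[Chapter 2]{P} for that method). The passage from
$H_{B,N}$ to an escape probability by time reversal follows \cite{PZ}.

The remaining theorems are applications. Throughout, $c$ and $C$ denote positive
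absolute constants that may change between occurrences. Let $y_n=(0,n)$,
$V_n=\{y_0,\dots,y_n\}$ and $U_n=V_n\cup L_0$. First, the exponent $1/2$ is sharp,
as was shown in \cite[Theorem 2]{PZ}.

\begin{theorem}\label{thm:sharp}
For all $N>n\ge1$ we have $H_{U_n,N}(y_n)\ge cn^{1/2}$.
\end{theorem}

For a finite nonempty $A\subset\HH$ let $h(A)=\max_{x\in A}x_2$ and
$\|A\|=\max_{x\in A}\|x\|$. As we check in Section \ref{sec:total}, $H_{A,N}$ is the
same for all $N>h(A)$. We then omit $N$, and write $H_A=\sum_{x\in A}H_A(x)$. For
sets that meet the floor, the next result removes the logarithm from the lower bound
in \cite[Theorem 3]{PZ}.

\begin{theorem}\label{thm:total}
If $A\subset\HH$ is finite, connected and meets $L_0$, then
$H_A\ge\max\{1,c\,h(A)\}$.
\end{theorem}

Continuous time DLA in $\HH$ is the Markov chain with $A_0=\{0\}$ in which, from
state $A$, each edge $x\to y$ with $x\in A$ and $y\in\HH\setminus A$ is \emph{used}
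at rate $H_A(x\to y)$, whereupon $y$ joins the cluster. Discrete time DLA is its
jump chain $(\tilde A_n)$. The last two results imply Theorems 5--7 of \cite{PZ},
where the growth bounds are $o(t^{2+\epsilon})$ and $o(n^{2/3+\epsilon})$.

\begin{theorem}\label{thm:cont}
The chain $A_t$ does not explode, $\|A_t\|$ has finite moments of all orders for
every $t$, and almost surely $\limsup_{t\to\infty}t^{-2}\|A_t\|\le C$.
\end{theorem}

\begin{theorem}\label{thm:disc}
Almost surely $\limsup_{n\to\infty}n^{-2/3}h(\tilde A_n)\le C$.
\end{theorem}

The paper is organized as follows. Sections \ref{sec:reversal} and \ref{sec:upper}
contain the entire proof of Theorem \ref{thm:main}. Section \ref{sec:total} treats
Theorems \ref{thm:sharp} and \ref{thm:total}, and Section \ref{sec:dla} treats
Theorems \ref{thm:cont} and \ref{thm:disc}.

\section{A basic property of stationary harmonic measure}\label{sec:reversal}

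Fix $B\subset\HH$ and $N\ge1$, and abbreviate $\tau=\bar\tau_{B\cup L_0}$. For
$z\in\HH$ let
$$
g(z)=E_z\big[\#\{0\le k<\tau: S_k\in L_N\}\big].
$$

\begin{lemma}\label{lem:reversal}
We have $H_{B,N}(x\to y)=\frac14g(y)$, and $g(z)\le4z_2$ for all $z\in\HH$.
\end{lemma}

\begin{proof}
A path and its reversal are equally likely, so
$$
H_{B,N}(x\to y)=\frac14\sum_{z\in L_N}\sum_{k\ge0}P_z(S_k=y,\,k<\tau)
=\frac14\sum_{z\in L_N}\sum_{k\ge0}P_y(S_k=z,\,k<\tau)=\frac14g(y).
$$
The function $\ell(z)=4\min\{z_2,N\}$ is nonnegative on $\HH$, and
$E_z[\ell(S_1)]=\ell(z)-\mathbf 1_{L_N}(z)$. Hence
$\ell(S_{k\wedge\tau})+\#\{0\le j<k\wedge\tau:S_j\in L_N\}$ is a martingale. Taking
expectations and letting $k\to\infty$ gives $g\le\ell$.
\end{proof}

\section{Uniform upper bound on harmonic measure}\label{sec:upper}

\subsection{A superharmonic logarithm}

Define $\psi$ on $\ZZ^2$ and $f$ on $(0,\infty)$ by
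$$
\psi(z)=\tfrac12\log\big(|z|^2-\tfrac12\big)\quad(z\ne0),\qquad
\psi(0)=-\log12,\qquad f(p)=\log\frac{p^2}{p+11}.
$$
The function $f$ is a logarithm, lowered enough to absorb an error of one lattice
step.

\begin{lemma}\label{lem:kernel}
\begin{enumerate}[(a)]
\item $E_z[\psi(S_1)]\le\psi(z)$ for every $z\ne0$.
\item If $p,q>0$ and $\sqrt{pq}\le|z|+1$, then
$\psi(z)\ge\frac12\big(f(p)+f(q)\big)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We need the product of $e^{2\psi}$ over the four neighbors of $z$ to be at most
$(|z|^2-\frac12)^4$. For $|z|=1$ the product is
$\frac1{144}\cdot\frac72\cdot\frac32\cdot\frac32=\frac7{128}<\frac1{16}$. For $|z|>1$,
put $w=|z|^2+\frac12$. The four factors are $w\pm2z_1$ and $w\pm2z_2$, and
$$
(w^2-4z_1^2)(w^2-4z_2^2)\le\big(w^2-2|z|^2\big)^2=\big(|z|^2-\tfrac12\big)^4.
$$

(b) First, $f(|z|+1)\le\psi(z)$. This is an equality at $z=0$, and for $t=|z|\ge1$
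it follows from
$$
\frac{(t+1)^2}{t+12}\le t-\frac12\le\sqrt{t^2-\frac12}\,.
$$
Since $(p+11)(q+11)\ge(\sqrt{pq}+11)^2$ and $f$ is increasing, we conclude that
$\frac12(f(p)+f(q))\le f(\sqrt{pq})\le f(|z|+1)\le\psi(z)$.
\end{proof}

\subsection{Upper bound on the escape probability}

We now prove the discrete Beurling estimate.

\begin{Proposition}\label{prop:escape}
Let $r\ge1$, and suppose that $B\subset\ZZ^2$ contains a path from $x$ to a point at
distance at least $r$ from $x$. Let $\sigma=\min\{k\ge0:|S_k-x|\ge2r\}$. Then for
every $z\ne x$,
$$
P_z(\sigma\le\bar\tau_B)\le42\sqrt{\frac{|z-x|}{r}}.
$$
\end{Proposition}

\begin{proof}
Translate so that $x=0$. Put $s(\theta)=r\sin^2\theta$, and let $b(\theta)$ be the
last vertex of the path whose norm is at most $s(\theta)$. The path has unit steps
and ends at norm at least $r$, so
\begin{equation}\label{eq:b}
s(\theta)-1<|b(\theta)|\le s(\theta).
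\end{equation}
The values of $b$ form a finite set $\Gamma\subset B$. Write $\avg{\cdot}$ for the
average over $\theta\in[0,\pi]$, and define the barrier
$$
u(z)=\avg{\psi(z-b)}-\avg{f(s)},\qquad z\in\ZZ^2.
$$
The second term is a finite constant, because $\log\sin^2\theta$ is integrable. The
first is a convex combination of translates of $\psi$. By Lemma
\ref{lem:kernel}(a), $u$ is therefore superharmonic off $\Gamma$. We claim that
\begin{enumerate}[(i)]
\item $u\ge0$ on $\Gamma$;
\item $u(z)\ge1/3$ if $|z|\ge2r$;
\item $u(z)\le14\sqrt{|z|/r}$ if $z\ne0$.
\end{enumerate}

For (i), fix a point $b(\varphi)$ of $\Gamma$. By the product formula for
$\sin^2\theta-\sin^2\varphi$, then \eqref{eq:b} and the triangle inequality,
$$
\sqrt{s(\theta+\varphi)\,s(\theta-\varphi)}=|s(\theta)-s(\varphi)|
\le|b(\varphi)-b(\theta)|+1.
$$
So, for all but finitely many $\theta\in[0,\pi]$, Lemma \ref{lem:kernel}(b) gives
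$$
\psi\big(b(\varphi)-b(\theta)\big)\ge
\tfrac12f\big(s(\theta+\varphi)\big)+\tfrac12f\big(s(\theta-\varphi)\big).
$$
Since $s$ has period $\pi$, the right side has average $\avg{f(s)}$. This is (i).

For (ii), we have $|z-b|\ge r\ge1$, so $\psi(z-b)\ge\log(r/\sqrt2)$. By Jensen's
inequality, $\avg{f(s)}\le\avg{\log s}\le\log\avg{s}=\log(r/2)$. Thus
$u(z)\ge\log\sqrt2>1/3$.

For (iii), we have $\psi(z-b)\le\log(|z|+s)$. This includes the case $z=b$, in which
the left side is negative. Hence
$$
u(z)\le\avg{\log\Big(1+\frac{|z|}s\Big)}+\avg{\log\Big(1+\frac{11}s\Big)}.
$$
Substituting $\theta=\pi v/2$ and using $\sin(\pi v/2)\ge v$ on $[0,1]$, we get for
any $a>0$
$$
\avg{\log\Big(1+\frac as\Big)}\le\int_0^\infty\log\Big(1+\frac a{rv^2}\Big)\,dv
=\pi\sqrt{\frac ar}.
$$
Now (iii) follows, as $|z|\ge1$ and $\pi(1+\sqrt{11})<14$.

Finally, the time $T=\sigma\wedge\bar\tau_\Gamma$ is almost surely finite, and
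$u(S_{k\wedge T})$ is a bounded supermartingale. By (i) and (ii), $u(S_T)$ is
nonnegative, and it is at least $1/3$ when $\sigma\le\bar\tau_B$. Optional stopping
and (iii) give
$$
P_z(\sigma\le\bar\tau_B)\le3E_z[u(S_T)]\le3u(z)\le42\sqrt{|z|/r}.\qedhere
$$
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Let $n=x_2$. The set $B$ contains a path from $x$ to $L_0$, so Proposition
\ref{prop:escape} applies with $r=n$. Start the walk at a neighbor $y\notin B$ of
$x$. Before time $\sigma$ its height is less than $3n\le N$, so it does not visit
$L_N$. At time $\sigma$ its height is at most $3n$. By the strong Markov property
and Lemma \ref{lem:reversal},
$$
H_{B,N}(x\to y)=\tfrac14E_y\big[g(S_\sigma);\,\sigma<\bar\tau_B\big]
\le3n\,P_y(\sigma<\bar\tau_B)\le126\sqrt n.
$$
Summing over the at most four such neighbors gives $H_{B,N}(x)\le504\sqrt n$. \qed

\section{Total harmonic measure and the vertical segment}\label{sec:total}

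Let $A\subset\HH$ be finite, with $h=h(A)$. For $M\le N$ and $w\in L_M$, horizontal
translation invariance gives
$$
\sum_{z\in L_N}P_z(S_{\bar\tau_{L_M}}=w)
=\sum_{w'\in L_M}P_{(0,N)}(S_{\bar\tau_{L_M}}=w')=1.
$$
We combine this with the strong Markov property at $\bar\tau_{L_M}$. The choice
$M=h+1$ shows that $H_{A,N}$, on edges and on points, is the same for all $N>h$.
The choice $M=h$ shows that
\begin{equation}\label{eq:total}
H_A=\sum_{w\in L_h}P_w(\bar\tau_A\le\bar\tau_{L_0}).
\end{equation}

\subsection{Proof of Theorem \ref{thm:total}}

Choose $x\in A\cap L_h$. The term $w=x$ in \eqref{eq:total} equals $1$, so $H_A\ge1$.
Suppose that $h\ge1$. For every $w\ne x$,
\begin{equation}\label{eq:floor}
P_w(\bar\tau_{L_0}<\bar\tau_A)\le60\sqrt{|w-x|/h}.
\end{equation}
This is trivial for $h=1$. For $h\ge2$ it is Proposition \ref{prop:escape} with
$r=h/2$, since then $\sigma\le\bar\tau_{L_0}$. Consequently each term of
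\eqref{eq:total} with $|w-x|\le h/120^2$ is at least $1/2$, and there are at least
$h/120^2$ such terms. \qed

\subsection{Proof of Theorem \ref{thm:sharp}}

Let $\eta_k=H_{V_k}(y_k)$, which equals $H_{U_k,N}(y_k)$ for all $N>k$. Note that
$\eta_0=H_{V_0}=1$. Raising the floor from $L_0$ to $L_1$ can only make it harder to
reach $y_k$, so for $N>k\ge1$
$$
\eta_k\ge\sum_{z\in L_N}P_z\big(S_{\bar\tau_{V_k\cup L_1}}=y_k\big)=\eta_{k-1}.
$$
As in \cite[Section 5]{PZ}, we add the points of the segment one at a time. A walk
is counted by $H_{V_k}$ and not by $H_{V_{k-1}}$ exactly when it enters
$V_k\cup L_0$ at $y_k$ and then reaches $L_0$ strictly before $V_{k-1}$. Therefore
$$
H_{V_k}-H_{V_{k-1}}=\eta_k\,P_{y_k}(\bar\tau_{L_0}<\bar\tau_{V_{k-1}})
\le C\eta_k\,k^{-1/2},
$$
where for $k\ge2$ we used \eqref{eq:floor} with $A=V_{k-1}$. Sum over $k\le n$, and
use $1\le\eta_k\le\eta_n$ and Theorem \ref{thm:total}. This gives
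$cn\le H_{V_n}\le C\eta_n\sqrt n$. \qed

\section{Growth estimates for DLA in $\HH$}\label{sec:dla}

Both proofs count paths, following Kesten \cite{K2}; a continuous time version of
the count appears in \cite{PYZ}. Every state $A$ of the chain is finite, connected
and contains $0$, and
\begin{equation}\label{eq:rate}
H_A(x\to y)\le504\sqrt{\max\{x_2,1\}}.
\end{equation}
For $x_2\ge1$ this is Theorem \ref{thm:main} applied to $A\cup L_0$, and for $x_2=0$
it follows from Lemma \ref{lem:reversal}. The used edges form a tree rooted at $0$.
Along any branch of this tree, the edges are used in order.

\subsection{Proof of Theorem \ref{thm:cont}}

Run the chain up to its explosion time, and let $D_t\in[0,\infty]$ be the depth of
the tree of edges used by time $t$. Fix a self-avoiding path of $k$ edges in $\HH$
starting at $0$. By \eqref{eq:rate}, each of its edges is used at rate at most
$\lambda=504\sqrt k$. Let $p_j(t)$ be the probability that its first $j$ edges have
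all been used by time $t$. On that event the $j$th edge is used last, so
$$
p_0(t)=1,\qquad p_j(t)\le\lambda\int_0^tp_{j-1}(v)\,dv.
$$
Hence $p_k(t)\le(\lambda t)^k/k!$. There are at most $4^k$ such paths, and
$k!\ge(k/e)^k$. With $K=2016e$ we obtain
\begin{equation}\label{eq:tail}
P(D_t\ge k)\le\big(Kt/\sqrt k\big)^k.
\end{equation}
An explosion by time $t$ would force $D_t=\infty$, which has probability zero by
\eqref{eq:tail}. Since $\|A_t\|\le D_t$, all moments of $\|A_t\|$ are finite. For
integers $t\ge1$ and $k=\lceil4K^2t^2\rceil$, the bound \eqref{eq:tail} is at most
$2^{-k}$, which is summable in $t$. The Borel--Cantelli lemma and the monotonicity
of $A_t$ give $\limsup_{t\to\infty}t^{-2}\|A_t\|\le4K^2$ almost surely. \qed

\subsection{Proof of Theorem \ref{thm:disc}}

Suppose that the current state $A$ has $h(A)\ge k\ge1$. By \eqref{eq:rate} and
Theorem \ref{thm:total}, any given edge is the next one used with probability at
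most $504\sqrt{h(A)}/H_A\le C_0/\sqrt k$, for an absolute constant $C_0$.

If $h(\tilde A_n)\ge2k$, take a branch of the tree from $0$ to $L_{2k}$, and consider
the $k$ edges that follow its first visit to $L_k$. They form a path starting in
$[-n,n]\times\{k\}$. They are used at steps $1\le n_1<\dots<n_k\le n$, and just
before each of these steps the cluster has height at least $k$. Summing over the
path and the steps, and conditioning successively, we get
$$
P\big(h(\tilde A_n)\ge2k\big)\le(2n+1)\,4^k\binom nk\Big(\frac{C_0}{\sqrt k}\Big)^k
\le(2n+1)\Big(\frac{4eC_0n}{k^{3/2}}\Big)^k.
$$
For $k=\lceil(8eC_0n)^{2/3}\rceil$ this is at most $(2n+1)2^{-k}$, which is summable
in $n$. The Borel--Cantelli lemma completes the proof. \qed

\end{document}
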